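# EF1 and Efficient Allocation of Indivisible Mixed Manna, up to $n-2$ Chores

Claude

*Autonomous unpublished manuscript*

## Abstract

Under additive valuations, envy-freeness up to one item (EF1) and fractional Pareto efficiency (fPO) are compatible for indivisible goods and for indivisible chores, but not for mixed manna. Barman and Verma showed that fPO can be retained if EF1 is relaxed to its introspective variant (IEF1). We determine how far one must move from fPO to obtain EF1 itself.

Every additive mixed-manna instance with $n\ge2$ agents has an EF1 allocation that becomes fPO after reassigning at most $n-2$ chores, at most one from each bundle. The bound $n-2$ is optimal for every $n$, even if arbitrary items may be reassigned.

We also extend the theorem of Barman and Verma to a trade-off, of which it is the case $k=0$. For each $k<n$, some IEF1 allocation is fPO up to $k$ chores and has $k$ agents for whom EF1 holds, in both directions, against everyone. The number of such agents is optimal up to an additive one. Finally, EF1 and exact Pareto efficiency are compatible whenever some allocation gives all agents nonnegative value.

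## 1 Introduction

A basic question in fair division is whether fairness has to be paid for with efficiency. For divisible items and additive valuations it does not: envy-free and Pareto efficient (PO) allocations exist for goods [Var74], and also for mixed manna, where values can have either sign [BMSY17].

For indivisible items, the standard fairness requirement is envy-freeness up to one item (EF1). It asks that any envy disappear once a single item is deleted from one of the two bundles being compared. For goods, EF1 is compatible with PO [CKM+19], and with the stronger requirement of fractional Pareto efficiency (fPO) [BKV18]. Mahara [Mah26] proved the same for chores. For mixed manna, EF1 and PO are compatible when there are two agents [ACIW22]. However, Mackenzie and Suzuki [MS26, Theorem 4.3] gave a three-agent instance with no EF1 and fPO allocation.

General existence results for mixed manna have therefore weakened the fairness requirement. The closest to our work is that of Barman and Verma [BV25]. They prove that fPO is compatible with *introspective* EF1 (IEF1), in which an envious agent may add an item to her own bundle or delete one from it. They prove the same for *extrospective* EF1 (XEF1), in which she modifies the envied bundle instead. Shah [Sha26, Section 1.4] records two further criteria compatible with fPO, crediting an earlier manuscript of his and [CSV26]. These are IXEF1, which combines IEF1 and XEF1, and EF[1,1], which permits a deletion from each of the two bundles.

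Each of these criteria allows envy that EF1 forbids, since it can be excused by a second item or by an item held by a third party. The counterexample of [MS26] shows that removing such envy costs some efficiency, but it does not say how much. We measure the cost by the number of items that must be reassigned to reach an fPO allocation, and we find its worst-case value exactly.

### 1.1 Our Results

All results concern $n\ge 2$ agents with additive valuations of arbitrary sign.

- For every $k\in\{0,\dots,n-1\}$, there is an allocation that is IEF1 and XEF1, is fPO up to $k$ chores, and satisfies EF1 for every pair of agents that meets a certain set of $k$ agents (Theorem 1). The case $k=0$ gives the known IEF1 and XEF1 guarantees under fPO. Each additional chore upgrades one more agent to EF1.

- **Main Result.** There is an EF1 allocation that is fPO up to $n-2$ chores, no two of them in the same bundle (Theorem 2). The number of these chores is also at most the number of goods. Thus one theorem covers the known EF1 and fPO guarantees for goods, for chores, and for two agents, and extends them to all mixed manna.

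- The bound $n-2$ is optimal for every $n$. For $k\le n-3$, the set of $k$ agents in the first result cannot be enlarged beyond $k+1$ (Theorem 3).

- If some allocation gives every agent nonnegative value, then an EF1 and PO allocation exists (Theorem 4).

### 1.2 Our Techniques

We follow the plan of [IM25, BHSS25, Mah26, BV25]: a fixed-point theorem selects welfare weights, and ties are then resolved along a forest. In mixed manna this plan meets a specific obstacle. One agent may fall below the common price level because of a chore, while another exceeds it because of a good. The envy between them then takes two deletions to remove.

**A reserve of chores.** We withhold the most expensive chores from the market and later distribute them among the richest agents in a single picking round. Reassigning expensive chores has been used to obtain approximate guarantees when all items are chores [GMQ25, Sha26]. Ordering the picks so that two sources of envy do not add up is the idea behind double round robin [ACIW22]. Here the reserve must be chosen together with the prices, so we make it part of the fixed point.

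**Determining the size of the reserve.** For the optimal bound, the reserve must be large enough to cover the agents above the price level, and small enough to avoid those below it. We round so that every agent away from this level holds an item that was fractionally shared. The fixed point ties the size of the reserve to the numbers of shared goods and shared chores. Counting in the forest then gives $n-2$.

### 1.3 Additional Related Work

Without an efficiency requirement, EF1 allocations of mixed manna always exist [ACIW22], even under unequal entitlements [Teh26, LLTZ26]. Fractional Pareto efficiency is compatible with proportionality up to one item [AMS20] and with weighted envy-freeness up to one transfer [LLTZ26].

Reassignments are also counted in [IM25, BHSS25]. In particular, [BHSS25] finds a PO allocation and a set of at most $n-1$ items such that each agent can be made envy-free by reassigning those items. There the reassignment depends on the agent. In our main result, a single reassignment of an fPO allocation makes it EF1 for all agents at once.

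## 2 Preliminaries

**Instances.** There is a set $N=[n]$ of $n\ge2$ agents and a set $M$ of $m$ items. Agent $i$ has value $v_i(t)\in\mathbb R$ for item $t$, and $v_i(U)=\sum_{t\in U}v_i(t)$. We call $t$ a *good*, a *chore*, or *neutral* according as $\max_{i\in N}v_i(t)$ is positive, negative, or zero. A good may thus have negative value for some agents. The sets of goods and chores are $G$ and $C$.

An *allocation* $A=(A_1,\dots,A_n)$ is a partition of $M$. A *fractional allocation* may split items among agents, and is valued linearly.

**Fairness.** Write $\triangle$ for symmetric difference. In an allocation $A$, an ordered pair $(i,j)$ of distinct agents is

- *EF1* if $v_i(A_i\setminus D)\ge v_i(A_j\setminus D)$,
- *IEF1* if $v_i(A_i\triangle D)\ge v_i(A_j)$,
- *XEF1* if $v_i(A_i)\ge v_i(A_j\triangle D)$,

in each case for some $D\subseteq M$ with $|D|\le1$. An allocation has one of these properties if all pairs do.

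An EF1 pair is both IEF1 and XEF1, with the same $D$. The definition of IEF1 in [BV25] asks for one $D$ that works for all $j$. This is equivalent, since one can take $j$ to maximize $v_i(A_j)$.

For $\varepsilon>0$, we define $\varepsilon$-EF1, $\varepsilon$-IEF1 and $\varepsilon$-XEF1 by adding $\varepsilon$ to the left side of the corresponding inequality.

**Efficiency.** An allocation is *PO* if no allocation makes every agent weakly better off and some agent strictly better off. It is *fPO* if no fractional allocation does so.

Given weights $w\in\mathbb R^n_{>0}$, define the *prices*
$$p_t=\max_{i\in N}w_iv_i(t),\qquad p(U)=\sum_{t\in U}p_t .$$
Goods have positive prices and chores have negative prices. An item $t\in A_i$ is *misplaced* under $w$ if $w_iv_i(t)<p_t$. We use the standard fact that an allocation is fPO if and only if it has no misplaced item under some $w\in\mathbb R^n_{>0}$; see [SS22].

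**Definition 1.** An allocation $A$ is *fPO up to* $R\subseteq M$ if some fPO allocation agrees with $A$ on every item outside $R$. Equivalently, for some $w\in\mathbb R^n_{>0}$, all misplaced items of $A$ lie in $R$.

## 3 Fair and Nearly Efficient Allocations for Mixed Manna

Our first theorem contains the main theorem of [BV25] as the case $k=0$.

**Theorem 1.** *For every instance and every $k\in\{0,\dots,n-1\}$, there are an allocation $A$, a set $S$ of $k$ agents, and a set $R$ of at most $k$ chores such that:*

1. *$A$ is IEF1 and XEF1;*
2. *every pair $(i,j)$ with $i\in S$ or $j\in S$ is EF1;*
3. *$A$ is fPO up to $R$, and the chores of $R$ are held by distinct agents of $S$.*

For $k=n-1$ the allocation is EF1. Our main result reaches EF1 with the optimal number of chores.

**Theorem 2.** *Every instance has an EF1 allocation $A$ that is fPO up to a set $R$ of at most $\min\{n-2,|G|,|C|\}$ chores, no two of which lie in the same bundle.*

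This also gives a guarantee in terms of values. Let $X$ be an fPO allocation that agrees with $A$ outside $R$. Since $R$ consists of chores, $v_i(A_i\setminus R)\ge v_i(X_i)$ for all $i$. Hence, once at most $n-2$ agents each disregard one of their own chores, no fractional allocation Pareto dominates the resulting values.

**Theorem 3.** *For every $n\ge3$ there is an instance with the following property. Let $0\le k\le n-3$, and let $A$ be an IEF1 allocation that is fPO up to a set of at most $k$ items. Then there are $n-k-1$ agents such that, for any two of them $i<j$, the pair $(i,j)$ is not EF1.*

*In particular, no EF1 allocation is fPO up to a set of fewer than $n-2$ items.*

**Proof Structure.** Section 4 reduces Theorems 1 and 2 to non-degenerate instances. Section 5 develops the fixed point and the picking round that both proofs use. Sections 6 and 7 prove the two theorems, and Section 8 proves Theorem 3.

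## 4 Reduction to Non-Degenerate Instances

Introduce an auxiliary agent $0$, who will hold the reserve. Set $v_0(t)=-1$ for $t\in C$ and $v_0(t)=0$ otherwise. Agent $0$ plays no role in the definitions of prices, fairness or efficiency.

Call an instance *non-degenerate* if it has no neutral items and
$$\prod_{h=1}^{\ell}v_{i_h}(t_h)\ne\prod_{h=1}^{\ell}v_{i_{h+1}}(t_h)\tag{1}$$
for all $\ell\ge2$, distinct agents $i_1,\dots,i_\ell\in N\cup\{0\}$ and distinct items $t_1,\dots,t_\ell$ for which all the factors are nonzero. Here $i_{\ell+1}=i_1$.

**Lemma 1.** *It suffices to prove Theorems 1 and 2 for non-degenerate instances, with each fairness property replaced by its $\varepsilon$-version, for every $\varepsilon>0$.*

*Proof.* A neutral item can be set aside and given at the end to an agent who values it at zero. It is then not misplaced. It changes no value $v_i(A_i)$ and increases no value $v_i(A_j)$, so all fairness inequalities persist. Assume therefore that there are no neutral items.

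Regard the nonzero values $v_i(t)$, $i\in N$, as variables. Up to sign, the two sides of (1) are monomials in disjoint nonempty sets of variables. Hence there are non-degenerate profiles $v^1,v^2,\dots$ that converge to $v$ and have the same signs and zeros as $v$.

Apply the assumed result to $v^\nu$ with $\varepsilon=1/\nu$. Along a subsequence, the allocation $A$, the sets $R$ and $S$, and all witnesses $D$ are constant. The fairness inequalities pass to the limit and hold for $v$ with $\varepsilon=0$.

It remains to find positive weights with $w_iv_i(t)\ge w_jv_j(t)$ for all $i,j\in N$ and $t\in A_i\setminus R$. Such weights exist along the subsequence. In particular, the holder of each good outside $R$ values it positively, so the constraint is automatic when $t$ is a good and $v_j(t)\le0$.

Every other constraint involves two nonzero values of the same sign. It is an upper bound on $\log w_i-\log w_j$ or on $\log w_j-\log w_i$, and the bound is continuous in those values. A system of difference constraints is solvable exactly when its constraint graph has no negative cycle. This condition is preserved in the limit. ∎

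In Sections 5–7 we fix a non-degenerate instance and $\varepsilon>0$.

## 5 Applying Kakutani's Theorem

### 5.1 A Market with a Reserve

Let $\mathcal X$ be the polytope of fractional allocations $x=(x_{it})$ of $M$ among $N\cup\{0\}$ in which $x_{0t}=0$ for every good $t$. The size of the reserve is $r(x)=\sum_t x_{0t}$. Put $V=1+\max_{i\in N}\sum_t|v_i(t)|$.

A *state* is a triple $(w,K,x)$, where $w$ is a positive weight vector with sum one, $K\in[0,V]$, and $x\in\mathcal X$. It is *consistent* if:

- **(C1)** for $i\in N$, $x_{it}>0$ implies $w_iv_i(t)=p_t$;
- **(C2)** for every chore $t$, $x_{0t}>0$ implies $|p_t|\ge K$, and $x_{0t}<1$ implies $|p_t|\le K$.

*Scores* are continuous real functions $f_1,\dots,f_n$ of the state that satisfy
$$-2\sum_{t\in C}|p_t|\ \le\ f_i(w,K,x)\ \le\sum_{t\in G:\ x_{it}>0}p_t .\tag{2}$$
A *quota rule* assigns to each $x\in\mathcal X$ a nonempty closed interval $Q(x)\subseteq[0,n]$, and has a closed graph.

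The term $\varepsilon w_i$ in the next lemma acts as a small private good for agent $i$, like the auxiliary items of [BV25].

**Lemma 2.** *For any scores and any quota rule, there are a consistent state $(w,K,x)$, a number $\tau$, and a quota $q\in Q(x)$ such that:*

1. *$\varepsilon w_i+f_i(w,K,x)=\tau$ for every $i\in N$;*
2. *$r(x)\le q$, and if $r(x)<q$, then $K=0$ and $x_{0t}=1$ for every chore $t$.*

*Proof.* Write $F_i=\varepsilon w_i+f_i$. Choose $\eta>0$ with $\eta(\varepsilon+3V)<\varepsilon/n$. Then $\eta<1/n$, so the set $W$ of weight vectors with sum one and all entries at least $\eta$ is nonempty.

Map each $(w,K,x,q)\in W\times[0,V]\times\mathcal X\times[0,n]$ to the set of all $(w',K',x',q')$ such that

- $w'$ minimizes $\sum_i w'_iF_i(w,K,x)$ over $W$;
- $K'$ maximizes $K'(r(x)-q)$ over $[0,V]$;
- $x'$ maximizes $\sum_{i\in N}\sum_t w_iv_i(t)x'_{it}-K\,r(x')$ over $\mathcal X$;
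- $q'\in Q(x)$.

This correspondence maps a nonempty compact convex set to itself, has nonempty convex values, and has a closed graph. By Kakutani's theorem [Kak41], it has a fixed point $(w,K,x,q)$.

The optimization over $\mathcal X$ separates by items, which gives (C1) and (C2). If $r(x)>q$, then $K=V>|p_t|$ for all $t$, so $r(x)=0$, a contradiction. If $r(x)<q$, then $K=0$, and (C2) forces $x_{0t}=1$ for every chore. This proves part 2.

Suppose the $F_i$ are not all equal, and let $b$ maximize $F_i$. Optimality of $w$ gives $w_b=\eta$. By (2) and (C1), $F_b\le\eta(\varepsilon+V)$. Every chore satisfies $|p_t|\le\eta|v_b(t)|$. So an agent $h$ with $w_h\ge1/n$ has
$$F_h\ge\varepsilon/n-2\eta V>\eta(\varepsilon+V)\ge F_b ,$$
contrary to the choice of $b$. ∎

### 5.2 The Sharing Forest

Fix a consistent state. An item is *shared* if at least two agents of $N\cup\{0\}$ have a positive share of it. Let $H$ be the bipartite graph on $N\cup\{0\}$ and the shared items, with an edge $(i,t)$ whenever $x_{it}>0$.

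**Lemma 3.** *The graph $H$ is a forest. There are at most $n$ shared items, and at most $n-1$ if vertex $0$ is isolated.*

*Proof.* Set $w_0=K$. By (C1) and (C2), every edge $(i,t)$ satisfies $w_iv_i(t)=p_t\ne0$. Multiplying these equalities around a cycle and cancelling the weights would contradict (1).

Suppose there are $\sigma$ shared items. Each has degree at least two, and $H$ has at most $n+\sigma$ edges, so $\sigma\le n$. If $0$ is isolated, there are at most $n+\sigma-1$ edges, so $\sigma\le n-1$. ∎

Root each component of $H$ at an agent, choosing $0$ as the root of its component. Every shared item then has at least one child, and all its children belong to $N$. Processing the agents *top-down* means processing $N$ in nondecreasing order of depth.

Let $L=m+n$, and for $s\in[0,1]$ define
$$\alpha(s)=\max\{0,\ 1-L(1-s)\}.$$
Agent $i\in N$ *claims* item $t$ if $\alpha(x_{it})>0$, that is, if $x_{it}>1-1/L$. An item has at most one claimant.

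**Lemma 4.** *There is a set $R$ of exactly $\lfloor r(x)\rfloor$ unclaimed chores with*
$$\{t:x_{0t}=1\}\subseteq R\subseteq\{t:x_{0t}>0\}.$$
*It satisfies $|p_t|\ge K$ for $t\in R$ and $|p_t|\le K$ for $t\in C\setminus R$.*

*Proof.* Claimed chores contribute at most $m/L<1$ to $r(x)$. So the number of unclaimed chores with $x_{0t}>0$ exceeds $r(x)-1$, and is therefore at least $\lfloor r(x)\rfloor$. These chores include all those with $x_{0t}=1$, of which there are at most $\lfloor r(x)\rfloor$. Thus $R$ exists. The price bounds follow from (C2). ∎

Fix such a set $R$. A *rounding* is a partition $B=(B_1,\dots,B_n)$ of $M\setminus R$ with $x_{it}>0$ whenever $t\in B_i$. By (C1), a rounding has no misplaced items. We write
$$P_i=\varepsilon w_i+p(B_i).$$

### 5.3 Distributing the Reserve

Given a rounding, list the agents in nondecreasing order of $P_i$. The last $|R|$ agents are the *recipients*. In list order, each recipient takes a remaining chore of $R$ that she values most.

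Let $R_i$ be the set taken by $i$, which is empty for non-recipients, and put $A_i=B_i\cup R_i$. We call $A$ the *completion* of $B$. It is fPO up to $R$, and each bundle contains at most one chore of $R$.

**Lemma 5.** *In the completion, the pair $(i,j)$ is $\varepsilon$-EF1 in each of the following cases.*

- *(a) $P_i\ge P_j$.*
- *(b) $P_i\ge P_j-p_g$ for some good $g\in B_j$.*
- *(c) $j$ is a recipient and $P_i\ge P_j-K$.*
- *(d) $i$ is not a recipient and $P_i+|p_c|\ge P_j$ for some chore $c\in B_i$.*
- *(e) $j$ is a recipient, $i$ is not, and $P_i\ge P_j-p_g-K$ for some good $g\in B_j$.*

*Proof.* Let $u=w_iv_i$. We need a set $D$ with $|D|\le1$ and $\varepsilon w_i+u(A_i\setminus D)\ge u(A_j\setminus D)$.

We have $u(t)\le p_t$ for all items, with equality on $B_i$. Hence $\varepsilon w_i+u(B_i)=P_i$, and $u(B_j\setminus U)\le P_j-p(U)$ for every $U\subseteq B_j$. Moreover $u(R_j)\le0$, and $u(R_j)\le-K$ if $j$ is a recipient.

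These facts prove (a) and (c) with $D=R_i$, prove (d) with $D=\{c\}$, and prove (e) with $D=\{g\}$.

In case (b), we may assume $P_i<P_j$ by (a). Then either $R_i$ is empty, or both agents are recipients and $i$ picked first. In both situations $u(R_i)\ge u(R_j)$, and so
$$\varepsilon w_i+u(A_i)=P_i+u(R_i)\ge P_j-p_g+u(R_j)\ge u(A_j\setminus\{g\}).\qquad∎$$

## 6 From IEF1 toward EF1

This section proves Theorem 1. Use the constant quota rule $Q(x)=\{k\}$.

### 6.1 Scores and Rounding

For $y\in[0,1]^M$ define
$$d(y)=\max\Big(\{0\}\cup\{p_gy_g:g\in G\}\cup\big\{\min\{K,|p_c|(1-y_c)\}:c\in C\big\}\Big),$$
$$\psi(y)=\sum_tp_ty_t-d(y).$$
We identify sets of items with their indicator vectors. The function $\psi$ is the minimum of
$$\sum_tp_ty_t,\qquad \sum_{t\ne g}p_ty_t\quad(g\in G),\qquad \max\Big\{\sum_tp_ty_t-K,\ \ p_c+\sum_{t\ne c}p_ty_t\Big\}\quad(c\in C).$$
It is therefore nondecreasing in the coordinates of goods and nonincreasing in those of chores.

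Set $y^i_t=\min\{1,Lx_{it}\}$ for goods and $y^i_t=\alpha(x_{it})$ for chores. The functions $f_i=\psi(y^i)$ are continuous. They satisfy (2) because
$$0\le d(y)\le\sum_{g\in G}p_gy_g+\sum_{c\in C}|p_c|.$$
Take $(w,K,x)$ and $\tau$ from Lemma 2, and $R$ from Lemma 4. Write $\Psi_i(U)=\varepsilon w_i+\psi(U)$, and let
$$T_i=\{g\in G:x_{ig}>0\}\cup\{c\in C:x_{ic}=1\}.$$
Monotonicity of $\psi$ gives $\Psi_i(T_i)\ge\tau$.

In any rounding, $B_i\triangle T_i$ consists of goods outside $B_i$ and chores inside $B_i$. All of these items are shared and adjacent to $i$ in $H$. The next lemma adapts the augmenting-tree argument of [BV25].

**Lemma 6.** *There are a rounding $B$ and sets $D_i\subseteq B_i\triangle T_i$ with $|D_i|\le1$ such that, for all $i\in N$,*
$$\Psi_i(B_i)\le\tau\le\Psi_i(B_i\triangle D_i).$$

*Proof.* Give each good to an agent whose share of it is at least $1/n$. Give each chore outside $R$ to its claimant if it has one, and otherwise to any agent of $N$ with a positive share. The indicator of $B_i$ is then at most $y^i$ on goods and at least $y^i$ on chores. Hence $\Psi_i(B_i)\le\tau$ for all $i$.

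Process the agents top-down. While agent $i$ has a child $t\in B_i\triangle T_i$ with $\Psi_i(B_i\triangle\{t\})\le\tau$, do the following.

- If $t$ is a good, move it to $i$ from its holder, who is a child of $t$.
- If $t$ is a chore, move it from $i$ to a child of $t$.

The other agent loses a good or gains a chore, so all the inequalities $\Psi_j(B_j)\le\tau$ persist. Each step shrinks $B_i\triangle T_i$, so the loop ends.

If a child $t$ of $i$ remains in $B_i\triangle T_i$, then $\Psi_i(B_i\triangle\{t\})>\tau$, and we take $D_i=\{t\}$. Otherwise $B_i\triangle T_i$ contains at most the parent of $i$, and we take $D_i=B_i\triangle T_i$, so that $B_i\triangle D_i=T_i$.

The agent being processed exchanges items only with deeper agents. So $B_i$ does not change after $i$ has been processed. ∎

### 6.2 Proof of Theorem 1

Take the rounding of Lemma 6. We first show that
$$P_j-d(B_j)\le\tau\le P_i\qquad\text{for all }i,j\in N.\tag{3}$$
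The first inequality is $\Psi_j(B_j)\le\tau$. The second is immediate if $D_i=\emptyset$. If $D_i=\{t\}$, then $p(B_i\triangle D_i)=p(B_i)+|p_t|$. Also $d(B_i\triangle D_i)\ge|p_t|$, where for a chore we use that $t\notin R$ and hence $|p_t|\le K$. So $\tau\le\Psi_i(B_i\triangle D_i)\le P_i$.

If $C\neq\emptyset$, let $c^*$ be a chore with the largest absolute price, and put $\widehat K=\min\{K,|p_{c^*}|\}$. Every agent $i$ has a set $E_i$ of at most one item with
$$\varepsilon w_i+w_iv_i(B_i\triangle E_i)\ge\tau+\widehat K.\tag{4}$$
Indeed, if $c^*\in B_i$, take $E_i=\{c^*\}$ and use (3). Otherwise take $E_i=D_i$. Then $c^*\notin B_i\triangle D_i$, so $d(B_i\triangle D_i)\ge\widehat K$. Agent $i$ has a positive share of every item of $B_i\triangle D_i$, so (4) follows from Lemma 6 and (C1).

Let $A$ be the completion of $B$, and let $S$ consist of the last $k$ agents in the list of Section 5.3. Since $|R|\le r(x)\le k$, part 3 of the theorem holds.

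Consider a pair $(i,j)$ that is not $\varepsilon$-EF1. By (3) and Lemma 5(a),(b), the number $d(B_j)$ is neither zero nor the price of a good in $B_j$. Hence, for some chore $c\notin B_j$,
$$0<d(B_j)=\min\{K,|p_c|\}\le\widehat K .$$
In particular $K>0$. So $r(x)=k$ by Lemma 2, and $S$ is exactly the set of recipients.

By (3), $P_i\ge P_j-K$, so Lemma 5(c) gives $j\notin S$. By Lemma 5(a), $P_i<P_j$, so also $i\notin S$. This proves part 2 in its $\varepsilon$-version.

For this pair we have $A_i=B_i$ and $A_j=B_j$. From (3) and (4),
$$w_iv_i(A_j)\le P_j\le\tau+\widehat K\le\varepsilon w_i+w_iv_i(A_i\triangle E_i),$$
$$w_iv_i(A_j\cup\{c\})\le P_j-|p_c|\le\tau\le\varepsilon w_i+w_iv_i(A_i).$$
Thus the pair is $\varepsilon$-IEF1 and $\varepsilon$-XEF1. The same is true of every $\varepsilon$-EF1 pair, which proves part 1 in its $\varepsilon$-version. Lemma 1 completes the proof. ∎

## 7 Main Result: EF1 and fPO up to $n-2$ Chores

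To prove Theorem 2, we use different scores and let the quota depend on $x$.

### 7.1 An Adaptive Quota

Take the scores
$$f_i=\sum_tp_t\,\alpha(x_{it}),$$
which are continuous and satisfy (2).

For $x\in\mathcal X$, let $Z(x)$ be the set of maximizers of
$$\sum_t z_t\Big(1-\max_{i\in N\cup\{0\}}x_{it}\Big)\qquad\text{over}\qquad\Big\{z\in[0,1]^M:\sum_tz_t\le n\Big\}.$$
Define
$$Q(x)=\Big\{\min\Big\{n-2,\ \sum_{t\in G}z_t\Big\}:z\in Z(x)\Big\}.$$
The correspondence $Z$ has a compact graph and nonempty convex values. Hence $Q$ has a closed graph, and its values are nonempty closed intervals in $[0,n]$. So $Q$ is a quota rule.

Take $(w,K,x)$, $\tau$ and $q$ from Lemma 2, and $R$ from Lemma 4. Write $q=\min\{n-2,s\}$, where $s=\sum_{t\in G}z_t$ for some $z\in Z(x)$.

Let $\gamma$ and $\chi$ be the numbers of shared goods and shared chores. In the objective defining $Z(x)$, an item has a positive coefficient exactly when it is shared. There are at most $n$ shared items by Lemma 3, so $z_t=1$ for each of them. It follows that
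$$\gamma\le s\le n-\chi,\qquad |R|\le q\le\min\{n-2,\ |G|,\ n-\chi\}.\tag{5}$$

### 7.2 Rounding with Shared Witnesses

In a rounding, call agent $i$ *rich* if $P_i>\tau$ and *poor* if $P_i<\tau$.

**Lemma 7.** *There is a rounding in which*

- *every rich agent $i$ holds a shared good $g_i$ with $P_i-p_{g_i}\le\tau$;*
- *every poor agent $i$ holds a shared chore $c_i$ with $P_i+|p_{c_i}|\ge\tau$.*

*Proof.* Give each item outside $R$ to its claimant if it has one, and otherwise to any agent of $N$ with a positive share. No item of $R$ is claimed, so every agent holds all the items she claims.

Process the agents top-down. The agent being processed will only pass items to deeper agents. Thus each agent still holds all her claimed items when her turn begins, and her bundle is final when her turn ends.

At the start of agent $i$'s turn, give each $t\in B_i$ the coefficient $y_t=\alpha(x_{it})\in[0,1]$. By Lemma 2,
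$$\varepsilon w_i+\sum_{t\in B_i}p_ty_t=\tau.\tag{6}$$
Call $t\in B_i$ *open* if $y_t<1$. At this moment every open item has $0<x_{it}<1$, so it is shared and adjacent to $i$. We will change only the coefficients of open items, so this remains true.

While there are at least two open items, choose two of them, $t$ and $t'$, such that $t'$ is not the parent of $i$. Then $t'$ is a child of $i$.

- If $p_t$ and $p_{t'}$ have opposite signs, increase $y_t$ and $y_{t'}$ at rates $1/|p_t|$ and $1/|p_{t'}|$ until one of them reaches $1$.
- If they have the same sign, increase $y_t$ and decrease $y_{t'}$ at these rates until $y_t=1$ or $y_{t'}=0$, which may hold at once. If $y_{t'}=0$, pass $t'$ to one of its children.

Each step preserves (6) and reduces the number of open items.

If no open item remains, then $P_i=\tau$. Otherwise exactly one open item $t$ remains, and (6) gives
$$P_i-\tau=(1-y_t)p_t,\qquad 0<1-y_t\le1 .$$
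This item is the required $g_i$ or $c_i$, according to the sign of $p_t$. ∎

Fix this rounding. Distinct agents hold distinct items, so at most $\gamma$ agents are rich and at most $\chi$ are poor. We now show that the reserve has the right size.

**Lemma 8.** *No poor agent is a recipient. If some agent is poor, then every rich agent is a recipient.*

*Proof.* At least $n-\chi$ agents are not poor, and $|R|\le n-\chi$ by (5). The recipients are the $|R|$ agents with the largest $P_i$, so none of them is poor.

Suppose some agent is poor. Then there is a shared chore $t$, and it has $x_{0t}<1$. Lemma 2 gives $r(x)=q$.

We claim that $\gamma\le n-2$. Otherwise, since $\chi\ge1$ and $\gamma+\chi\le n$, we have $\gamma=n-1$ and $\chi=1$. By Lemma 3, vertex $0$ is not isolated. So the unique shared chore has $0<x_{0t}<1$, while every other item has $x_{0t}\in\{0,1\}$. Hence $r(x)$ is not an integer. But $s\ge\gamma=n-1$ gives $r(x)=q=n-2$, a contradiction.

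The claim and (5) give $\gamma\le\min\{n-2,s\}=r(x)$. Therefore $\gamma\le\lfloor r(x)\rfloor=|R|$, and all rich agents are recipients. ∎

### 7.3 Proof of Theorem 2

Let $A$ be the completion of the rounding from Lemma 7. It is fPO up to $R$, and no bundle contains two chores of $R$. By (5) and $R\subseteq C$, we have $|R|\le\min\{n-2,|G|,|C|\}$.

Consider a pair $(i,j)$. By Lemma 5(a) we may assume $P_i<P_j$. There are three cases.

*Case I: $i$ is not poor.* Then $j$ is rich, and $P_i\ge\tau\ge P_j-p_{g_j}$. Lemma 5(b) applies.

*Case II: $i$ is poor and $j$ is not rich.* By Lemma 8, $i$ is not a recipient. Also $P_i+|p_{c_i}|\ge\tau\ge P_j$. Lemma 5(d) applies.

*Case III: $i$ is poor and $j$ is rich.* By Lemma 8, $j$ is a recipient and $i$ is not. Since $c_i\notin R$, we have $|p_{c_i}|\le K$. Hence $P_i\ge\tau-K\ge P_j-p_{g_j}-K$, and Lemma 5(e) applies.

So $A$ is $\varepsilon$-EF1, and Lemma 1 completes the proof. ∎

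## 8 Optimality of the Bounds

As in the three-agent example of [MS26], we use fairness to force large goods and large chores into the same bundles.

*Proof of Theorem 3.* The instance has the following items.

- There are $n-2$ *large goods*, each worth $\Lambda$ to every agent.
- There are $n-2$ *large chores*, each worth $-\Lambda$ to agent $n$ and $-(1+\frac1{2n})\Lambda$ to every other agent.
- For each $j\in[n-1]$, there are $2n$ *small goods of type $j$*. Each is worth $2\cdot4^j$ to agent $j$ and $4^j$ to every other agent.

Choose $\Lambda$ so large that every agent values all the small goods together at less than $\Lambda/2$. Let $A$ be IEF1, and let $w$ be positive weights under which at most $k\le n-3$ items are misplaced.

*Every bundle has equally many large goods and large chores.* Otherwise some agent $i$ has an excess of large chores and some agent $j$ has an excess of large goods. Then
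$$v_i(A_i)<-\frac{\Lambda}{2},\qquad v_i(A_j)\ge\Lambda-\frac{n-2}{2n}\Lambda .$$
The difference exceeds $(1+\frac1n)\Lambda$, which is more than the absolute value of any item. This contradicts IEF1.

*The weights are nearly equal.* No agent $i<n$ can hold a large good and a large chore with neither misplaced. Indeed, the good would require $w_i\ge w_n$, and the chore would require $(1+\frac1{2n})w_i\le w_n$.

Match the large goods with the large chores within each bundle. This gives $n-2>k$ disjoint pairs, so some pair contains no misplaced item. That pair belongs to agent $n$, and hence
$$\frac{w_n}{1+\frac1{2n}}\le w_i\le w_n\qquad\text{for all }i .$$
In particular $2w_j>w_i$ for all $i$ and $j$. So a small good of type $j$ is misplaced unless agent $j$ holds it.

*Agents without misplaced items violate EF1.* At least $n-1-k$ agents of $[n-1]$ hold no misplaced item. By the previous two steps, such an agent holds no large item and only small goods of her own type. She holds at least $2n-k\ge n+3$ of them.

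For two such agents $i<j$ and any $D$ with $|D|\le1$,
$$v_i(A_i\setminus D)\le 4n\cdot4^i\le n\,4^j<(n+2)4^j\le v_i(A_j\setminus D).$$
So $(i,j)$ is not EF1.

The last assertion of the theorem follows because EF1 implies IEF1 and $n-k-1\ge2$. ∎

None of these $n-k-1$ agents can belong to a set $S$ that satisfies part 2 of Theorem 1. Thus $|S|\le k+1$ in this instance.

## 9 EF1 and PO When Nonnegative Values Are Attainable

If PO is required in place of fPO, a large class of instances needs no reassignment at all. The proof combines the Nash welfare argument of [CKM+19] with the device of bundling chores with goods, used for mixed manna in [ABL+26, LLTZ26].

**Theorem 4.** *If some allocation gives every agent nonnegative value, then there is an EF1 and PO allocation.*

*Proof.* Among the allocations that give all agents nonnegative value, choose $A$ to maximize first the number of agents with positive value, and then the product of those values. A Pareto improvement would improve this objective, so $A$ is PO. Consequently, for $i\neq j$,
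$$Y\subseteq A_j\ \text{ and }\ v_i(Y)>0\quad\Longrightarrow\quad v_j(Y)>0,\tag{7}$$
since otherwise moving $Y$ to $i$ would be a Pareto improvement.

Suppose $v_i(A_j)>v_i(A_i)\ge0$. Partition $A_j$ as follows. One part, $Y_0$, contains all $t\in A_j$ with $v_j(t)\le0$, together with an inclusion-minimal set of other items of $A_j$ that makes $v_j(Y_0)\ge0$. This is possible because $v_j(A_j)\ge0$. Every remaining item is a part by itself. Agent $j$ values every part nonnegatively.

Every part $Y$ with $v_i(Y)>0$ contains an item $t$ with $v_i(t)\ge v_i(Y)$. This is clear for singletons. If $Y=Y_0$, then by (7) it contains an item $t$ with $v_j(t)>0$. Minimality gives $v_j(Y_0\setminus\{t\})<0$, so $v_i(Y_0\setminus\{t\})\le0$ by (7).

Among the parts with $v_i(Y)>0$, choose $Y$ to maximize $\rho=v_i(Y)/v_j(Y)$. The denominator is positive by (7). Every part $Y'$ satisfies $v_i(Y')\le\rho\,v_j(Y')$, and so $v_i(A_j)\le\rho\,v_j(A_j)$.

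Suppose that $v_i(A_j\setminus Y)>v_i(A_i)$. Then $v_j(A_j\setminus Y)>0$ by (7), so both agents have positive value after $Y$ is moved from $j$ to $i$. If $v_i(A_i)=0$, the move increases the number of agents with positive value. Otherwise it changes the product of the two agents' values by
$$v_i(Y)v_j(A_j)-v_j(Y)\big(v_i(A_i)+v_i(Y)\big)>v_j(Y)\big(\rho\,v_j(A_j)-v_i(A_j)\big)\ge0 .$$
Both outcomes contradict the choice of $A$.

Hence $v_i(A_i)\ge v_i(A_j\setminus Y)\ge v_i(A_j\setminus\{t\})$ for some $t\in Y$, and $A$ is EF1. ∎

## 10 Conclusion and Future Work

For additive mixed manna, the worst-case distance between the set of EF1 allocations and the set of fPO allocations is exactly $n-2$ items. It always suffices to move chores, at most one from each bundle of the EF1 allocation. With fewer moves, one can keep IEF1 for everyone and secure EF1 for one more agent per chore.

Three questions are not settled here.

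- For $k\le n-3$, Theorems 1 and 3 leave a gap of one agent in the size of $S$.
- Our lower bound concerns fPO, and its instance has an EF1 and PO allocation by Theorem 4. We do not determine the worst-case distance from EF1 to PO, beyond the upper bound $n-2$.
- Our proofs give no efficient algorithm. Finding an EF1 and fPO allocation is PPAD-hard already for chores [Sha26]. It would be interesting to know whether allowing $O(n)$ misplaced items makes the mixed-manna problem tractable.
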